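\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CAN}{\mathrm{CAN}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Covering Arrays From Interpolation At The Encoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.92\textwidth}
{\bf Abstract:} A covering array is a codebook that can reproduce any
$t$ out of $n$ samples from an alphabet of size $v$, when only the
encoder knows which $t$ samples matter.  For $t=2$ its minimum size is
asymptotic to $(v/2)\log n$.  For every fixed $t\ge3$ the coefficient
of $\log n$ was known only to lie between the orders $v^{t-1}$ and
$v^t/\log v$.  We show that the exponent is $t-1$.  More precisely, as
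$v\to\infty$ the minimum size is $v^{t-1+o(1)}(v+\log n)$, uniformly in
$n$.  Thus $v^{t+o(1)}$ codewords suffice for block lengths up to
$2^v$, whereas a Reed--Solomon code with $v^t$ codewords has length
about $v$.  The construction interpolates over a very large field and
restricts the interpolant to a small, recursively defined family of
linear maps.
\end{minipage}
\end{center}

\section{Introduction}

A fixed list of words often has to serve requests that concern only a
few coordinates, with no advance notice of which ones.  A test suite
must exercise every setting of any few parameters of a program.  A
derandomized algorithm must try every assignment to whichever variables
turn out to be important.  A compression scheme may have to preserve a
handful of samples whose positions the receiver never learns.  In each
case one asks how much longer the list must be because the coordinates
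are unknown.

The last of these settings is an instance of source coding with
distortion side information, studied by Martinian, Wornell and Zamir
\cite{MWZ}.  Suppose that $t$ of $n$ samples are relevant and that the
alphabet is a field of size $v\ge n$.  Their encoder treats the
irrelevant samples as erasures of a Reed--Solomon (RS) code, solves for
the polynomial through the relevant ones, and sends that polynomial.
The decoder evaluates it everywhere.  This uses $v^t$ codewords,
exactly as many as if the decoder knew the positions.

Here we study the opposite regime, in which $t$ is fixed and $n$ may be
far larger than $v$.  A codebook that succeeds for every choice of $t$
positions is called a \emph{covering array} of strength $t$, and its
minimum size is written $\CAN(t,n,v)$.  Determining this number is also
known as the problem of qualitatively independent partitions
\cite{Renyi,PT}.

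The case $t=2$ is well understood.  Katona \cite{Katona} and Kleitman
and Spencer \cite{KS} solved it for $v=2$.  Gargano, K\"orner and
Vaccaro \cite{GKV} proved that
$\CAN(2,n,v)=(1+o(1))(v/2)\log n$ for each fixed $v$.  Their result is
surprising because a random codebook needs on the order of $v^2\log n$
words.

For $t\ge3$ no comparable saving has been available.  Random codebooks
have size of order $v^t\log n$ \cite{GSS}, and refinements of that
argument improve the constant \cite{FS,SC}.  The best upper bound we
know of is due to Colbourn, Lanus and Sarkar \cite{CLS} and to Das and
M\'esz\'aros \cite{DM}, who take unions of linear codes.  Together with
the standard lower bound it gives
\begin{equation}\label{eq:gap}
\frac{v^{t-1}}{2}\;\le\;\limsup_{n\to\infty}\frac{\CAN(t,n,v)}{\log n}
\;\le\;(t-1+o(1))\,\frac{v^t}{\log v}
\qquad (v\to\infty).
\end{equation}
To our knowledge, the correct exponent of $v$ has been open for every
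$t\ge3$.

We prove that the lower bound in \eqref{eq:gap} has the correct
exponent for all $t$.  In fact we determine $\CAN(t,n,v)$ up to a factor
$v^{o(1)}$ simultaneously for all $n$.  The starting point is the
interpolating encoder of \cite{MWZ}.  We run it with evaluation points
from a field of size exponential in $v$, and show that the encoder can
always find its interpolant within a fixed family of only $v^{t+o(1)}$
linear maps.  Two further ideas are borrowed.  The use of the first and
last places where two words differ comes from \cite{GKV}, and the use of
lattice points on a sphere comes from Behrend \cite{Behrend}.  The main
new step is a recursion that makes these ideas work for $t$ samples at
once.

Section~\ref{sec:examples} illustrates the ingredients on two small
examples.  Section~\ref{sec:model} fixes the definitions and collects
the known bounds that we use.  Section~\ref{sec:main} states the results
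and describes the construction.  All proofs are in
Appendix~\ref{app:proofs}.

\section{Examples}\label{sec:examples}

\subsection{Short Blocks}\label{sec:short}

Let the alphabet be $\F_v$, and attach distinct points
$\gamma_i\in\F_v$ to the $n\le v$ positions.  In the scheme of
\cite{MWZ}, which is Bush's orthogonal array \cite{Bush} used as a
quantizer, the reconstruction at position $i$ is
\begin{equation}\label{eq:rs}
\hat x[i]=L(1,\gamma_i,\dots,\gamma_i^{t-1}),
\end{equation}
where $L$ is a linear form.  The Vandermonde vectors of the $t$ relevant
positions are linearly independent.  Hence the encoder can prescribe
their images freely and solve for $L$.

When $n>v$ there are too few points.  One remedy is to hash the
positions into $\F_v$ and try several hash functions, which multiplies
the codebook size by about $\log n/\log v$.  This accounts for the order
of the upper bound in \eqref{eq:gap}.  Another remedy is to take the
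$\gamma_i$ in a large field $\F_{2^b}$ and let $L$ be an $\F_2$-linear
map onto an alphabet of size $v=2^s$.  Interpolation then always
succeeds, but there are $v^{tb}$ maps $L$.  The question is how few of
them the encoder really needs.

\subsection{Sharing Maps Between Targets}\label{sec:share}

Consider the simplest interpolation task.  A nonzero vector
$y=(y_1,\dots,y_P)\in\F_2^P$ must be sent to a prescribed value in
$\F_2^s$.  For one value $\alpha$, the $P$ maps $y\mapsto\alpha y_p$
suffice.  For two values $\alpha$ and $\beta$ we could use $2P$ such
maps, but the $P+1$ maps
\[
y\mapsto \alpha y_u+\beta y_{u+1},\qquad u=0,\dots,P
\qquad(y_0=y_{P+1}=0)
\]
already do the job.  If $p$ is the last nonzero coordinate of $y$, then
$u=p$ gives $\alpha$.  If $p$ is the first, then $u=p-1$ gives $\beta$.
So the second target costs almost nothing.

These maps are the coefficients of a product of two polynomials, and the
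argument is the familiar one about extreme monomials.  In several
variables, each vertex of the Newton polytope of the fixed factor can
serve its own target.  Points on a sphere are all vertices, and a sphere
can contain a large part of a grid.  Thus about $P^{1+o(1)}$ maps can
serve $P^{1-o(1)}$ targets.

This argument does not interpolate on two or more vectors, since one
extreme coordinate sees only a single linear function of them.  We
therefore replace coordinates by blocks.  If the extreme block sees all
$t$ dimensions, we continue inside it.  If it does not, the problem
splits into two problems of smaller dimension.  Splitting is expensive,
but it can happen at most $t-1$ times.

\section{Problem Model}\label{sec:model}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.  Vector spaces and
linear maps are over $\F_2$ unless another field is named.

The source is a word $x\in\X^n$ with $|\X|=v\ge2$.  The side information
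is a set $S\subseteq[n]$ of size $t$, where $2\le t\le n$.  The encoder
sees $(x,S)$ and sends the index of a codeword
$\hat x\in\mathcal C\subseteq\X^n$.  The decoder sees only the index.
The codebook $\mathcal C$ is \emph{$t$-covering} if for every $(x,S)$
some codeword agrees with $x$ on $S$.  The least size of such a codebook
is $\CAN(t,n,v)$.  It is nondecreasing in $v$, because symbols can be
merged.  A decoder that knew $S$ would need $t\log v$ bits, so the
penalty for not knowing it is
\[
\Delta(t,n,v)=\log\CAN(t,n,v)-t\log v .
\]

We also need a linear version of the problem.  A family of linear maps
$\F_2^B\to\F_2^s$ is \emph{$t$-interpolating} if, for every
$t$-dimensional subspace $V\subseteq\F_2^B$ and every linear map
$T\colon V\to\F_2^s$, some member of the family agrees with $T$ on $V$.
Let $N_t(B,s)$ be the least size of such a family, with $N_t(B,s)=0$
when $B<t$.  Restricting maps to a subspace shows that $N_t(B,s)$ is
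nondecreasing in $B$.

\begin{prop}\label{prop:basic}
For integers $n\ge t\ge2$ and $v\ge2$, $K\ge t^4$, and $b,s\ge1$ with
$2^b\ge t$,
\begin{subequations}
\begin{align}
\CAN(t,n,v)&\ge\max\Bigl\{v^t,\ \tfrac12v^{t-1}\log(n-t+2)\Bigr\},
\label{eq:lower}\\
\CAN(t,n,v)&\le\Bigl(1+\frac{2t\log n}{\log K}\Bigr)\CAN(t,K,v),
\label{eq:hash}\\
\CAN(t,2^b,2^s)&\le N_t(tb,s).\label{eq:interp}
\end{align}
\end{subequations}
\end{prop}

The first two inequalities are standard.  The bound \eqref{eq:lower}
follows from the set-pair method \cite{Bollobas,PT}, and
\eqref{eq:hash} is composition with a perfect hash family (see, for
example, \cite{NSS}).  Inequality \eqref{eq:interp} is the encoder of
Section~\ref{sec:short}.  Short proofs of all three are included in the
appendix.

\section{Main Results}\label{sec:main}

\subsection{Codebook Size}

Our main theorem shows that the lower bound \eqref{eq:lower} is tight up
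to a subpolynomial factor, whatever the block length.

\begin{thrm}\label{th:main}
If $2\le t\le(\log v)^{1/3}$ and $n\ge t$, then
\[
\tfrac14\,v^{t-1}(v+\log n)\;\le\;\CAN(t,n,v)\;\le\;
2^{34\,t(\log v)^{2/3}}\,v^{t-1}(v+\log n).
\]
\end{thrm}

The upper bound comes from the following statement about linear maps.
Any $t$-interpolating family needs $2^{ts}$ members just to serve one
subspace.  Slightly more are enough to serve every subspace of a space
of dimension $2^s$.

\begin{thrm}\label{th:linear}
Let $m\ge2$ and $1\le t\le m$ be integers, and let $s=m^3$.  Then
\[
N_t(2^s,s)\le 2^{ts+11tm^2}.
\]
\end{thrm}

For fixed strength, Theorem~\ref{th:main} determines the exponent in
\eqref{eq:gap}.

\begin{corol}\label{cor:exponent}
Fix $t\ge2$.  As $v\to\infty$, both the lower and the upper limit of
$\CAN(t,n,v)/\log n$ as $n\to\infty$ are $v^{t-1+o(1)}$.  Moreover,
$\CAN(t,n,v)=v^{t+o(1)}$ uniformly for $t\le n\le2^v$.
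\end{corol}

The case $t=1$ of Theorem~\ref{th:linear} has a further consequence.
Let $Q(v,r)$ be the product dimension of $r$ disjoint cliques of size
$v$.  This is the least number of proper colorings such that any two
vertices in different cliques share a color in at least one of them.
Alon and Alweiss \cite{AA} proved $Q(v,r)=(1+o(1))\log r$ for fixed $v$,
and asked about the case where $v$ and $r$ grow together.

\begin{corol}\label{cor:product}
As $v\to\infty$, $Q(v,r)=v^{o(1)}(v+\log r)$ uniformly for $r\ge2$.
\end{corol}

\subsection{The Penalty for Lack of Decoder Knowledge}

Taking logarithms in Theorem~\ref{th:main} gives
\[
\Delta(t,n,v)=\log\Bigl(1+\frac{\log n}{v}\Bigr)
+O\bigl(t(\log v)^{2/3}\bigr).
\]
So the penalty is $o(\log v)$, a vanishing fraction of one sample, until
the block length is exponential in the alphabet size.  Beyond that
point it grows like $\log\log n-\log v$.  Table~\ref{tab:penalty}
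compares this with what follows from \eqref{eq:lower} and from unions of
linear codes.

\begin{table}[htb]
\caption{The limit of $\Delta(t,n,v)/\log v$ as $v\to\infty$, for fixed
$t\ge3$.}\label{tab:penalty}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|}
\hline
\text{Block length }n&\text{Lower bound}&\text{Earlier upper bound}
&\text{Theorem~\ref{th:main}}\\\hline
v^{O(1)}&0&0&0\\\hline
2^{\sqrt v}&0&1/2&0\\\hline
2^{v}&0&1&0\\\hline
2^{v^\alpha},\ \alpha\ge1&\alpha-1&\alpha&\alpha-1\\\hline
\end{array}
\]
\end{table}

These results concern large alphabets.  The constants have not been
optimized, and the theorem does not improve the known arrays for small
$v$.  We also do not know whether the factor $v^{o(1)}$ can be replaced
by a constant depending only on $t$.

\subsection{Codebook Design}\label{sec:design}

We now describe one level of the recursion behind
Theorem~\ref{th:linear}.  Fix $m\ge2$ and put
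\[
\sigma=m^2,\qquad \Omega=\{0,1,\dots,2^{m+1}-1\}^{m+2},\qquad
P=|\Omega|=2^{\sigma+3m+2}.
\]
The squared Euclidean norm takes at most $(m+2)2^{2(m+1)}$ values on
$\Omega$.  Some sphere centered at the origin therefore contains at
least $2^{m(m+1)}/(m+2)\ge2^\sigma$ points of $\Omega$.  Let $\Theta$
consist of $2^\sigma$ of these points.  Since they have equal norms,
\begin{equation}\label{eq:sphere}
\ip{\theta}{\theta'}<\ip{\theta}{\theta}
\qquad\text{for distinct }\theta,\theta'\in\Theta .
\end{equation}
The difference set $\Omega-\Omega$ has at most
$2^{(m+2)^2}=2^{\sigma+4m+4}$ elements.

Write a vector $y\in\F_2^{PB}$ as blocks $y_p\in\F_2^B$ indexed by
$p\in\Omega$, and set $y_p=0$ for $p\notin\Omega$.  We define two kinds
of maps from $\F_2^{PB}$ to $\F_2^s\times\F_2^\sigma$.  Wherever an
interpolating family is called for, we fix one of minimum size.

\emph{Shared maps.}  There are $2^{\sigma t}$ linear maps
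$\F_2^t\to\F_2^\sigma$.  List them in any way as $A_{g,\theta}$, with
$g\in[2^{\sigma(t-1)}]$ and $\theta\in\Theta$.  Take an index $g$, an
offset $u\in\Omega-\Omega$, and a member $\ell=(\ell',\ell'')$ of a
$t$-interpolating family from $\F_2^B$ to $\F_2^s\times\F_2^t$.  The
corresponding shared map is
\begin{equation}\label{eq:shared}
L(y)=\sum_{\theta\in\Theta}
\bigl(\ell'(y_{u+\theta}),\;A_{g,\theta}\,\ell''(y_{u+\theta})\bigr).
\end{equation}
As in Section~\ref{sec:share}, the encoder will choose the offset so
that a single term survives.  The choice of that term supplies $\sigma$
new output bits, at the price of $t$ auxiliary output bits for $\ell$.

\emph{Two-stage maps.}  Take a rank $r\in\{1,\dots,t-1\}$ and a block
$p\in\Omega$.  Take a member $L_0$ of a $(t-r)$-interpolating family on
$\F_2^{PB}$, and a member $\ell_1$ of an $r$-interpolating family on
$\F_2^B$, both with values in $\F_2^{s+\sigma}$.  The corresponding
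two-stage map is
\begin{equation}\label{eq:twostage}
L(y)=L_0(y)+\ell_1(y_p).
\end{equation}
The first stage interpolates on the part of the subspace that block $p$
cannot see.  The second stage corrects the remaining error without
disturbing that part.

Together these maps are $t$-interpolating, which gives the following
recursion.

\begin{thrm}\label{th:recursion}
For all integers $B,t\ge1$ and $s\ge0$,
\[
N_t(PB,s+\sigma)\le 2^{\sigma t+4m+4}\,N_t(B,s+t)
+P\sum_{r=1}^{t-1}N_r(B,s+\sigma)\,N_{t-r}(PB,s+\sigma).
\]
\end{thrm}

In the first term, the dimension is multiplied by $P\ge2^\sigma$ while
the family grows by little more than the factor $2^{\sigma t}$ that the
new output bits force in any case.  The second term wastes a factor $P$,
but only when the dimension $t$ splits.  Using $m$ levels balances the
two losses.  The final codebook consists of the words \eqref{eq:rs} with
$L$ in the resulting family, composed with hash functions if the block
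is very long.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
For \eqref{eq:lower}, let $\mathcal C$ be $t$-covering.  Clearly
$|\mathcal C|\ge v^t$.  Keep only the codewords that show the least
frequent pattern on the first $t-2$ positions.  This leaves
$M\le|\mathcal C|/v^{t-2}$ codewords, and they are $2$-covering on the
other $n-t+2$ positions.  For each such position $i$, let $A_i$ and
$B_i$ be the sets of remaining codewords that show the two least
frequent symbols at $i$.  Then
\[
A_i\cap B_i=\emptyset,\qquad |A_i|+|B_i|\le2M/v,\qquad
A_i\cap B_j\ne\emptyset\quad(i\ne j).
\]
Color the codewords red or blue independently and uniformly.  The events
``$A_i$ is red and $B_i$ is blue'' are pairwise disjoint, and each has
probability at least $2^{-2M/v}$.  Hence $n-t+2\le2^{2M/v}$, which gives
\eqref{eq:lower}.

For \eqref{eq:hash}, a uniformly random function $[n]\to[K]$ fails to be
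injective on a given $t$-set with probability at most
$t^2/K\le K^{-1/2}$.  Take $\lfloor2t\log n/\log K\rfloor+1$ independent
functions.  They all fail on a given $t$-set with probability less than
$n^{-t}$.  So there is a choice of functions such that every $t$-set is
mapped injectively by one of them.  For each chosen function $f$ and
each word $c$ of a $t$-covering codebook of length $K$, form the word
$(c[f(1)],\dots,c[f(n)])$.  These words are $t$-covering.

For \eqref{eq:interp}, index the positions by $\gamma\in\F_{2^b}$ and
put
\[
\varphi(\gamma)=(1,\gamma,\dots,\gamma^{t-1})\in\F_{2^b}^{\,t}
\cong\F_2^{tb}.
\]
Each member $L$ of a $t$-interpolating family from $\F_2^{tb}$ to
$\F_2^s$ defines a codeword $(L(\varphi(\gamma)))_\gamma$.  Let $S$ be a
set of $t$ positions and let $x$ be a source word.  By the Vandermonde
determinant, the vectors $\varphi(\gamma)$ with $\gamma\in S$ are
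linearly independent over $\F_{2^b}$, and hence over $\F_2$.  They span
a $t$-dimensional space $V$, on which there is a linear map $T$ with
$T(\varphi(\gamma))=x[\gamma]$ for all $\gamma\in S$.  A member that
agrees with $T$ on $V$ gives a codeword that agrees with $x$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:recursion}]
There are at most
$2^{\sigma(t-1)}\cdot2^{\sigma+4m+4}\cdot N_t(B,s+t)$ shared maps, and
the second term in the theorem bounds the number of two-stage maps.  It
remains to show that together they are $t$-interpolating.

Let $V\subseteq\F_2^{PB}$ have dimension $t$, and let
$T=(T',T'')\colon V\to\F_2^s\times\F_2^\sigma$ be linear.  Fix an
isomorphism $\kappa\colon V\to\F_2^t$.  There are $g$ and $\theta$ such
that
\[
A_{g,\theta}=T''\kappa^{-1}.
\]
Call a block $p\in\Omega$ \emph{active} if $y_p\ne0$ for some $y\in V$.
Active blocks exist because $V\neq0$.  Among them, choose $p$ to
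minimize $\ip{\theta}{p}$.  Let $\pi\colon V\to\F_2^B$ be the projection
$y\mapsto y_p$, and let $r$ be its rank.  Then $1\le r\le t$.

Suppose first that $r=t$, so that $\pi$ is injective.  Then
$(T',\kappa)\circ\pi^{-1}$ is a linear map from the $t$-dimensional
space $\pi(V)$ to $\F_2^s\times\F_2^t$.  Some member
$\ell=(\ell',\ell'')$ of the inner family agrees with it, that is,
\[
\ell'(y_p)=T'(y),\qquad \ell''(y_p)=\kappa(y)\qquad(y\in V).
\]
Let $L$ be the shared map \eqref{eq:shared} with this $\ell$, the index
$g$, and the offset $u=p-\theta$.  For $\theta'\in\Theta$ with
$\theta'\ne\theta$, inequality \eqref{eq:sphere} gives
\[
\ip{\theta}{u+\theta'}
=\ip{\theta}{p}+\ip{\theta}{\theta'}-\ip{\theta}{\theta}
<\ip{\theta}{p}.
\]
By the choice of $p$, the point $u+\theta'$ is either outside $\Omega$
or not active.  In both cases $y_{u+\theta'}=0$ for all $y\in V$.  Only
the term $\theta$ of \eqref{eq:shared} remains, and for $y\in V$,
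\[
L(y)=\bigl(\ell'(y_p),\,A_{g,\theta}\,\ell''(y_p)\bigr)
=\bigl(T'(y),\,T''\kappa^{-1}\kappa(y)\bigr)=T(y).
\]

Suppose now that $r<t$.  The kernel $V_0$ of $\pi$ has dimension $t-r$,
so some member $L_0$ of the $(t-r)$-interpolating family agrees with $T$
on $V_0$.  The map $T-L_0$ on $V$ vanishes on $V_0$.  It therefore
equals $T_1\circ\pi$ for a linear map $T_1$ on the $r$-dimensional space
$\pi(V)$.  Choose a member $\ell_1$ of the $r$-interpolating family that
agrees with $T_1$ on $\pi(V)$.  Then the two-stage map
\eqref{eq:twostage} agrees with $T$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Keep $\sigma$ and $P$ as in Section~\ref{sec:design}, and put
$c=2^{5m+5}$.  We claim that for all integers $h\ge0$, $1\le t\le m$ and
$s\ge h\sigma$,
\begin{equation}\label{eq:claim}
N_t(P^h,s)\le 2^{ts}P^{t-1}c^{th}.
\end{equation}
We use induction on $h$, and for fixed $h$ induction on $t$.  For $h=0$
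we have $N_1(1,s)=2^s$ and $N_t(1,s)=0$ for $t\ge2$, so
\eqref{eq:claim} holds.

Let $h\ge1$, and write $U$ for the right side of \eqref{eq:claim}.
Theorem~\ref{th:recursion}, with $B=P^{h-1}$ and with $s-\sigma$ in
place of $s$, gives
\begin{equation}\label{eq:step}
N_t(P^h,s)\le 2^{\sigma t+4m+4}N_t(P^{h-1},s-\sigma+t)
+P\sum_{r=1}^{t-1}N_r(P^{h-1},s)\,N_{t-r}(P^h,s).
\end{equation}
Since $s-\sigma+t\ge(h-1)\sigma$, the induction hypothesis applies to
every factor on the right.  The first term of \eqref{eq:step} is at most
\[
2^{\sigma t+4m+4}\,2^{t(s-\sigma+t)}P^{t-1}c^{t(h-1)}
=U\cdot\frac{2^{4m+4+t^2}}{c^t}\le\frac U2 ,
\]
where we used $4m+4+t^2\le t(5m+4)$, which holds because $1\le t\le m$.
The second term is at most
\[
P\sum_{r=1}^{t-1}2^{rs}P^{r-1}c^{r(h-1)}\cdot
2^{(t-r)s}P^{t-r-1}c^{(t-r)h}
=U\sum_{r=1}^{t-1}c^{-r}\le\frac U2 .
\]
This proves \eqref{eq:claim}.

Now take $h=m$ and $s=m^3=h\sigma$.  Then $P^h\ge2^s$, so by
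monotonicity
\[
N_t(2^s,s)\le N_t(P^m,s)\le
2^{ts}\,2^{t(m^2+3m+2)}\,2^{tm(5m+5)}=2^{ts+t(6m^2+8m+2)}.
\]
Finally, $8m+2\le5m^2$ for $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For the lower bound, put $n'=n-t+2\ge2$.  Then $n\le tn'$, and
$\log t\le v$, so
\[
v+\log n\le2v+\log n'\le4\max\{v,\tfrac12\log n'\}.
\]
Now apply \eqref{eq:lower}.

For the upper bound, let
\[
m=\lceil(\log v)^{1/3}\rceil,\qquad s=m^3,\qquad w=2^s,\qquad
b=\lfloor w/t\rfloor .
\]
Then $m\ge t\ge2$.  Since $(m-1)^3<\log v\le m^3$, we have
$v\le w\le2^{3m^2}v$.  Also $w\ge2^{t^3}\ge8t^2$, so
$b\ge w/(2t)\ge4t$, and in particular $2^b\ge t^4$.  By monotonicity,
\eqref{eq:interp} and Theorem~\ref{th:linear},
\[
\CAN(t,2^b,v)\le\CAN(t,2^b,w)\le N_t(tb,s)\le N_t(w,s)
\le 2^{11tm^2}w^t\le2^{14tm^2}v^t .
\]
Apply \eqref{eq:hash} with $K=2^b$.  As $b\ge v/(2t)$, the additional
factor satisfies
\[
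1+\frac{2t\log n}{b}\le4t^2\,\frac{v+\log n}{v}
\le2^{tm^2}\,\frac{v+\log n}{v}.
\]
Hence $\CAN(t,n,v)\le2^{15tm^2}v^{t-1}(v+\log n)$.  Because
$(\log v)^{1/3}\ge2$, we have $m\le\frac32(\log v)^{1/3}$, and so
$15m^2\le34(\log v)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
For fixed $t$, Theorem~\ref{th:main} applies to all large $v$, and
$2^{34t(\log v)^{2/3}}=v^{o(1)}$.  For the first statement, divide by
$\log n$ and let $n\to\infty$.  For the second, note that
$v\le v+\log n\le2v$ when $n\le2^v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
In a proper coloring, a vertex shares its color with at most one vertex
of any other clique.  Hence $Q(v,r)\ge v$.  Also
$Q(v,r)\ge Q(2,r)\ge\log r$, where the last inequality is a theorem of
Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{LNP}.

For the upper bound, let $m=\lceil(\log v)^{1/3}\rceil\ge2$, $s=m^3$ and
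$w=2^s$, so that $v\le w\le2^{3m^2}v$.  Label the cliques by distinct
strings $(y_1,\dots,y_J)$ with $y_j\in\F_2^w$ and
$J=\lceil(\log r)/w\rceil$.  Label the vertices of each clique by
distinct elements $a\in\F_2^s$.  For each $j\in[J]$ and each member
$\ell$ of a $1$-interpolating family from $\F_2^w$ to $\F_2^s$, give the
vertex $(y,a)$ the color $a+\ell(y_j)$.  Each of these colorings is
proper.  If $y\ne y'$, then $y_j\ne y_j'$ for some $j$, and some $\ell$
satisfies $\ell(y_j+y_j')=a+a'$.  In that coloring $(y,a)$ and $(y',a')$
have the same color.  By Theorem~\ref{th:linear}, the number of
colorings is at most
\[
Jw\,2^{11m^2}\le2^{11m^2}(w+\log r)\le2^{14m^2}(v+\log r).\qedhere
\]
\end{proof}

\end{document}
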